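\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

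\begin{document}

\title[Universality of the extension problem]{Universality of the extension problem for projective varieties and the converse to the Zak--L'vovsky theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which schemes occur as the moduli space of extensions of a smooth projectively normal variety $X$ with $H^0(N_X(-2))=0$. All projective schemes do, in every dimension and already for curves. More precisely, every standard graded algebra is the coordinate ring of the space of negative weight deformations of the cone over a smooth arithmetically Cohen--Macaulay variety of any prescribed dimension. We can also arrange that the general extension in each component is smooth. It follows that the Zak--L'vovsky inequality is the only relation between $\alpha(X)$ and extendability, that no fixed order of infinitesimal extendability implies extendability, and that extendability violates the Hasse principle. If the dimension is allowed to grow, every projective scheme is still obtained from an arithmetically Gorenstein variety whose ideal is generated by quadrics.
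\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def:ext}
Let $X\subset\PP^M$ be a smooth nondegenerate complex projective variety of dimension $n$, with $1\le n<M$. A \emph{$k$-extension} of $X$ is a variety $Y\subset\PP^{M+k}$ of dimension $n+k$, not a cone, such that $Y\cap\PP^M=X$ as schemes. Two of them are identified if they differ by a projectivity fixing $\PP^M$ pointwise. We call $X$ \emph{$k$-extendable} if it has a $k$-extension, and we omit $k$ when $k=1$. We put $\alpha(X)=h^0(N_{X/\PP^M}(-1))-M-1$.
\end{definition}

The extension problem asks whether a given $X$ is extendable and, if it is, what its extensions are. Its history, which goes back to Scorza and Terracini, is told in \cite{Lop23}. The basic general result is the following necessary condition.

\begin{theorem}[\cite{Zak91}, \cite{Lvo92}]\label{ZL}
Suppose that $X$ is not a quadric. If $\alpha(X)=0$, then $X$ is not extendable. If $X$ is $k$-extendable, and either $H^0(N_{X/\PP^M}(-2))=0$ or $\alpha(X)<M$, then $k\le\alpha(X)$.
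\end{theorem}

Much of the subject consists of computing $\alpha(X)$. For general $K3$ surfaces this was done through Gaussian maps by Ciliberto, Lopez and Miranda \cite{CLM93}, \cite{CLM98}, and through degeneration to $K3$ carpets by Bangere and Mukherjee \cite{BM25} (see also \cite{BM24}, \cite{Muk26}). In these works the bound on $\alpha(X)$ is sharp enough to classify Fano threefolds of Picard rank one, and to show that the threefolds through a general $K3$ surface form an irreducible family.

This leads to the converse question: to what extent does $\alpha(X)$ control the extensions of $X$? For canonical curves and $K3$ surfaces of genus at least $11$ and Clifford index at least $3$ it controls them completely. By work of Wahl \cite{Wah97}, Arbarello, Bruno and Sernesi \cite{ABS17}, and Ciliberto, Dedieu and Sernesi \cite{CDS20}, the extensions are parametrized by $\PP^{\alpha(X)-1}$. Further results of this kind are in \cite{Wah02}, \cite{CD24} and \cite{ABL26}. In the other direction, obstructions are known in particular cases. These include elliptic normal curves \cite{Pin74}, the sextic del Pezzo surface \cite{Alt97}, some curves on scrolls \cite{Ste01} and some elliptic $K3$ surfaces \cite{Tot20}.

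In this article we determine everything that can happen. Following Pinkham \cite{Pin74}, we regard extensions of a projectively normal $X$ as deformations of negative weight of its affine cone. These are classified by a graded algebra, which we call the \emph{extension algebra} of $X$ (see Definition \ref{def:functor}). Its $\Proj$ is the \emph{moduli space of extensions}. Under Zak's condition $H^0(N_{X/\PP^M}(-2))=0$, the extension algebra is generated by $\alpha(X)$ elements of degree one. Our main result says that it is subject to no other restriction.

\begin{theorem}[see Theorems \ref{thm:main} and \ref{thm:smooth}]\label{intro:main}
Let $n,a\ge1$, and let $J\subset\CC[u_1,\dots,u_a]$ be an ideal generated by forms of degree at least two. Put $R=\CC[u_1,\dots,u_a]/J$ and $Z=\Proj R\subset\PP^{a-1}$. There is a smooth arithmetically Cohen--Macaulay variety $X\subset\PP^M$ of dimension $n$ with the following properties.
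\begin{enumerate}
\item The extension algebra of $X$ is $R$. In particular the moduli space of extensions of $X$ is isomorphic to $Z$ as a scheme.
\item $\alpha(X)=a$ and $H^0(N_{X/\PP^M}(-2))=0$.
\item The $k$-extensions of $X$ correspond bijectively to the $(k-1)$-planes contained in $Z$.
\item The smooth extensions form a dense open subset of $Z$. Moreover, given finitely many linear spaces in $Z$, one can choose $X$ so that the corresponding extensions are smooth.
\end{enumerate}
\end{theorem}

Thus every projective scheme is the moduli space of surfaces having some fixed smooth curve as a hyperplane section. Particular choices of $J$ give the following.

\begin{corollary}[see Section \ref{sec:cons}]\label{intro:cor}
Fix $n\ge1$. Each of the following occurs for some smooth arithmetically Cohen--Macaulay $n$-fold $X$ with $H^0(N_{X/\PP^M}(-2))=0$.
\begin{enumerate}
\item Given $a\ge1$ and $0\le k\le a$: we have $\alpha(X)=a$, and $X$ is $j$-extendable exactly for $j\le k$.
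\item Given $m\ge2$: the variety $X$ has a nontrivial thickening of multiplicity $m$, but is not extendable.
\item Given $e\ge1$: the variety $X$ has exactly $e$ extensions, and all of them are smooth.
\item The variety $X$ is defined over $\mathbb Q$ and is extendable over $\mathbb R$ and over every $\mathbb Q_p$, but not over $\mathbb Q$.
\end{enumerate}
\end{corollary}

The canonical curves and $K3$ surfaces of \cite{ABS17} and \cite{CDS20} are arithmetically Gorenstein and cut out by quadrics. Our second theorem shows that these two properties do not restrict the moduli space either.

\begin{theorem}[see Theorem \ref{thm:scroll} and Corollary \ref{cor:scroll}]\label{intro:scroll}
Every projective scheme is the moduli space of extensions of a smooth arithmetically Gorenstein variety $X$ with $H^0(N_{X/\PP^M}(-2))=0$ whose ideal is generated by quadrics.
\end{theorem}

These results are in the spirit of Vakil's Murphy's law \cite{Vak06}. That law prescribes a singularity of a moduli space up to smooth equivalence. Here we prescribe the whole moduli space up to isomorphism. This precision is needed because extendability is the question of whether the space is empty. The main work is therefore to exclude all extensions other than the intended ones.

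The idea of the proof of Theorem \ref{intro:main} is as follows. We construct a subscheme of a Segre--Veronese variety, together with a linear space $\Lambda$ in it, such that the linear spaces of one higher dimension through $\Lambda$ are parametrized by $Z$. We take $X$ to be residual to $\Lambda$ in a linear section. We then prove that every extension of $X$ is residual to such a larger linear space. Transporting deformations to a residual scheme is an idea from liaison \cite{PS74}. The use of a second set of variables to remove unwanted deformations of negative weight has a precedent in Jelisiejew's work on Hilbert schemes of points \cite{Jel20}. The proof of Theorem \ref{intro:scroll} is a computation on a scroll, related to the deformations studied by Stevens \cite{Ste01}.

We do not obtain universality for varieties with property $N_2$. Whether the converse to Theorem \ref{ZL} holds for all arithmetically Cohen--Macaulay varieties with property $N_2$ and non-hyperelliptic curve sections of genus at least three is not decided here.

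\section{Preliminaries on extensions and deformations of cones}

In this section $X\subset\PP^M$ is as in Definition \ref{def:ext} and is projectively normal, so its homogeneous coordinate ring is $A=\bigoplus_d H^0(\cO_X(d))$. A \emph{base ring} is a finitely generated graded algebra $B=\bigoplus_{j\ge0}B_j$ with $B_0=\CC$. We write $B_+=B_{\ge1}$. For a projective scheme $Y$, the affine cone over $Y$ with its vertex removed is denoted by $\wh Y$.

\begin{definition}\label{def:functor}
A \emph{$B$-extension} of $X$ is a graded $B$-algebra $\cA$, free as a $B$-module, together with an isomorphism $\cA/B_+\cA\cong A$. Let $\EE_X(B)$ be the set of isomorphism classes. A base ring $R$ is the \emph{extension algebra} of $X$ if $\EE_X(B)\cong\Hom_{\rm gr}(R,B)$ naturally in $B$. A $\CC[t]/(t^m)$-extension with $\deg t=1$ is a \emph{thickening of multiplicity $m$}. It is \emph{nontrivial} if its reduction modulo $t^2$ is not the trivial extension $A[t]/(t^2)$.
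\end{definition}

Take $B=\CC[\varepsilon]/(\varepsilon^2)$ with $\deg\varepsilon=j$. The usual description of first order deformations gives
\begin{equation}\label{eq:tangent}
\EE_X(B)=H^0(N_{X/\PP^M}(-1))/\CC^{M+1}\ \text{ if } j=1,\qquad
\EE_X(B)=H^0(N_{X/\PP^M}(-j))\ \text{ if } j\ge2.
\end{equation}
Here $\CC^{M+1}$ is the space of translations.

The next two lemmas are standard (compare \cite{Pin74}, \cite{Wah97}). We prove them in the form we need. Fix forms $s_\beta$ whose classes are a homogeneous basis of $A$.

\begin{lemma}\label{lem:geom}
Let $B=\CC[t_1,\dots,t_k]$ with $\deg t_i=1$.
\begin{enumerate}
\item Let $Y$ be a projective variety of dimension $n+k$ on which linear forms $t_1,\dots,t_k$ cut out $X$ as a scheme. Then the homogeneous coordinate ring of $Y$ is a $B$-extension. Every $B$-extension arises in this way.
\item Suppose that $X$ has an extension algebra $R$ generated in degree one. Then the $k$-extensions of $X$ correspond bijectively to the $(k-1)$-planes in $\Proj R$.
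\end{enumerate}
\end{lemma}

\begin{proof}
(1) The variety $Y$ is smooth along $X$. A form of degree $d$ on $Y$ which vanishes to order $j$ along $X$ has a leading term in $H^0(\cO_X(d-j))\otimes B_j=A_{d-j}\otimes B_j$. This is the leading term of a unique sum $\sum b_\beta s_\beta$ with $b_\beta\in B_j$. For $j>d$ there are no nonzero leading terms. So a form of degree $d$ vanishing to order $d+1$ vanishes to all orders, and is zero because $Y$ is integral. Hence the $s_\beta$ are a $B$-basis.

Conversely, a $B$-extension $\cA$ is generated in degree one. It is a domain, since its associated graded ring for the $B_+$-adic filtration is $A\otimes B$. So we can take $Y=\Proj\cA\subset\PP^{M+k}$.

(2) By (1), the varieties $Y\subset\PP^{M+k}$, cones included, are classified by $\EE_X(B)/GL_k$ up to projectivities fixing $\PP^M$ pointwise. Since $X$ is not a cone, no vertex of $Y$ lies in $\PP^M$. Hence $Y$ is a cone if and only if, after a linear change of the $t_i$, its class is induced from $\CC[t_1,\dots,t_{k-1}]$. Now $\EE_X(B)$ is the set of linear maps $\CC^k\to\Spec R$, and this condition says that the map is not injective.
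\end{proof}

\begin{lemma}\label{lem:punctured}
Let $B$ be an Artinian base ring and $V\to A_1$ a surjection of finite dimensional vector spaces. Removing the origin gives a bijection between the graded quotients of $\Sym V\otimes B$ which are $B$-free and reduce to $A$, and the $\mathbb G_m$-invariant $B$-flat closed subschemes $\cX\subset(V^*\setminus0)\times\Spec B$ with special fibre $\wh X$.
\end{lemma}

\begin{proof}
Given $\cX$, the ideals $B_{\ge j}$ filter $\cO_\cX$ with quotients $\cO_{\wh X}\otimes B_j$. Since $H^0(\cO_{\wh X})=A$, the argument with leading terms shows that the $s_\beta$ are a $B$-basis of $H^0(\cO_\cX)$. Therefore $\cX\mapsto H^0(\cO_\cX)$ is the inverse map.
\end{proof}

\section{Residual sections of a Segre--Veronese variety}

\subsection{The construction}

\begin{setup}\label{setup}
Let $n$, $a$, $J$, $R$, $Z$ be as in Theorem \ref{intro:main}. Let $f_1,\dots,f_s$ be homogeneous generators of $J$, of degrees $d_i\ge2$, and put $\delta=\sum d_i$. Choose integers
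\begin{equation}\label{eq:numerics}
b\ge2\delta+6,\qquad \ell\ge a+b+2\delta+3(n+s),
\end{equation}
and put $\kappa=a+b$ and $c=\ell+\kappa-n-s$. Let
\[
W=\PP^{\ell+a}\times\PP^b,\qquad L=\cO_W(1,2),\qquad V=H^0(L).
\]
We use coordinates $z_0,\dots,z_\ell,u_1,\dots,u_a$ on the first factor and $y_0,\dots,y_b$ on the second. We embed $W$ by $L$, so that $\wh W\subset V^*$. The subvarieties
\[
\Pi=\{y_1=\dots=y_b=0\}\cong\PP^{\ell+a},\qquad \Lambda=\Pi\cap\{u_1=\dots=u_a=0\}\cong\PP^\ell
\]
become linear spaces, and $\Lambda$ has codimension $\kappa$ in $W$.

Choose general linear forms $\lambda_1,\dots,\lambda_c\in H^0(\cI_\Lambda\otimes L)$ and general forms $g_{ij}(z,u)$ of degree $d_i$. Set
\[
F_i=y_0f_i(u)+\sum_{j=1}^b y_jg_{ij}(z,u)\in H^0(\cI_\Lambda(d_i,1)),\qquad 1\le i\le s.
\]
Let $\pi:P\to W$ be the blow-up of $\Lambda$, with exceptional divisor $E$. Define
\[
T=\bigcap_{j=1}^c\bigl(\pi^*\{\lambda_j=0\}-E\bigr),\qquad X=T\cap\bigcap_{i=1}^s\bigl(\pi^*\{F_i=0\}-E\bigr).
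\]
\end{setup}

\begin{lemma}\label{lem:smooth}
The schemes $T$ and $X$ are smooth of pure dimensions $n+s$ and $n$, and $\pi$ embeds $T$ in $W$. Moreover $X$ meets $E$ transversally, in at least two points.
\end{lemma}

\begin{proof}
The system $|L-E|$ is base point free, so $T$ is smooth of the expected dimension and transversal to $E$. This system maps the strict transform $\widetilde\Pi$ of $\Pi$ onto $\PP^{a-1}$. As $c\ge a$, we get $T\cap\widetilde\Pi=\varnothing$. After $E$ is subtracted, the forms $\sum_j y_jg_{ij}$ have no base points outside $\widetilde\Pi$. Up to a scalar, $F_i$ is a general element of the space spanned by these forms and $y_0f_i$. By Bertini's theorem, $X$ is smooth of the expected dimension and transversal to $E$.

The $\lambda_j$ induce $c$ general sections of the globally generated bundle
\[
N^*_{\Lambda/W}\otimes L=\cO_\Lambda^{\oplus a}\oplus\cO_\Lambda(1)^{\oplus b}.
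\]
The fibre of $T$ over a point of $\Lambda$ is the projectivized kernel of the corresponding map $N_{\Lambda/W}\otimes L^{-1}\to\cO_\Lambda^{\oplus c}$. This kernel has dimension at least two on a locus of codimension
\begin{equation}\label{eq:corank}
2(c-\kappa+2)=2(\ell-n-s+2)>\ell+a,
\end{equation}
that is, nowhere. So every nonempty fibre of the proper map $T\to W$ is a reduced point, and the map is a closed immersion.

Finally, the nef class $\xi=(L-E)|_E$ satisfies $\xi^{\dim E}=\binom{\ell+b-1}{\ell}\ge2$. The divisor defined by $F_i$ has class $\xi+(d_i-1)L$ on $E$. Hence $(X\cap E)\cdot\xi^{n-1}\ge2$. Since $X\cap E$ is reduced, it has at least two points.
\end{proof}

From now on we identify $T$ and $X$ with their images in $W$.

\subsection{Cohomology of line bundles and of the normal bundle}

Let $C\subset X$ be the smooth curve cut out by $n-1$ general members of $|L|$. It is the complete intersection in $P$ of $r=\dim P-1$ divisors $D_1,\dots,D_r$. For $I\subset\{1,\dots,r\}$ put $D_I=\sum_{i\in I}D_i$.

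\begin{lemma}\label{lem:van}
If $-b\le q-2p\le3$, then $H^i(P,\cO(p,q)(-D_I))=0$ for $\max(1,|I|)\le i\le r$.
\end{lemma}

\begin{proof}
Write $\cO(p,q)(-D_I)=\cO(p',q')(jE)$. Then $0\le j\le\min(|I|,s+c)$ and
\[
-b\le q'-2p'\le3+2\delta.
\]
By the K\"unneth formula, $\cO_W(p',q')$ has intermediate cohomology only if $p'\ge0$ and $q'\le-b-1$, or if $p'\le-\ell-a-1$ and $q'\ge0$. The inequalities above exclude both cases.

Now add $E$ one copy at a time. For $0<m<\kappa$, all direct images of $\cO_E(mE)$ on $\Lambda$ vanish. This settles the case $j<\kappa$. For $m\ge\kappa$ the only nonzero direct image is
\[
R^{\kappa-1}\pi_*\cO_E(mE)=\Sym^{m-\kappa}N_{\Lambda/W}\otimes\det N_{\Lambda/W},
\]
a sum of line bundles on $\PP^\ell$. So $\cO_E(p',q')(mE)$ has cohomology only in degrees $\kappa-1$ and $\kappa-1+\ell=r$. If $j\ge\kappa$ then $i\ge|I|\ge\kappa$, so only the case $i=r$ remains.

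In that case the group is Serre dual to $H^1(W,\cI_\Lambda^\mu(p'',q''))$, where
\[
\mu=j-\kappa+1\le\ell,\qquad p''=-p'-\ell-a-1,\qquad q''=-q'-b-1.
\]
Line bundles on $W$ have no $H^1$. So we must show that every section of $(\cO_W/\cI_\Lambda^\mu)(p'',q'')$ lifts to $W$. This sheaf has a filtration with quotients $u^\beta y^\gamma\cO_\Lambda(p''-|\beta|)$, where $y^\gamma$ is a monomial in $y_1,\dots,y_b$ and $|\beta|+|\gamma|<\mu$. If $p''<0$ there are no sections. If $p''\ge0$, then \eqref{eq:numerics} gives
\[
q''\ge q''-2p''\ge2\ell+2a-b-2\delta-2\ge\ell>|\gamma|.
\]
A section $h(z)$ of a quotient then lifts to $h(z)u^\beta y^\gamma y_0^{q''-|\gamma|}$.
\end{proof}

\begin{corollary}\label{cor:coh}
\begin{enumerate}
\item $X$ and $C$ are connected, and $X$ is arithmetically Cohen--Macaulay in its linear span $\PP^M$.
\item $H^0(\cO_C(2,-2))=H^0(\cO_C(-1,1))=0$, and $H^0(\cO_X(d_i,1)\otimes L^{-j})=0$ for all $j\ge1$.
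\item The following multiplication maps are surjective:
\begin{align*}
H^0(\cO_W(1,2))\otimes H^0(\omega_C)&\to H^0(\omega_C(1,2)),\\
H^0(\cO_W(0,2))\otimes H^0(\omega_C(-1,0))&\to H^0(\omega_C(-1,2)),\\
H^0(\cO_W(1,1))\otimes H^0(\omega_C(0,-1))&\to H^0(\omega_C(1,0)).
\end{align*}
\end{enumerate}
\end{corollary}

\begin{proof}
Let $-b\le q-2p\le3$, and apply Lemma \ref{lem:van} to the Koszul resolutions of $\cO_X$ and $\cO_C$ on $P$. We find that $H^0(\cO_W(p,q))$ surjects onto $H^0(\cO_X(p,q))$ and onto $H^0(\cO_C(p,q))$, and that $H^i(\cO_X(p,q))=0$ for $0<i<n$. The powers of $L$ and the bundles in (2) lie in this range, and the latter have no sections on $W$. This proves (1) and (2).

For (3), the bundle $\omega_C$ is the restriction of $K=\omega_P(\sum D_i)=\cO(p_0,q_0)(-\mu E)$, where
\[
\mu=\ell-n+1,\qquad p_0=b+\delta-s-2\ge1,\qquad q_0=2\ell+2a+b-s-3\ge\mu+2.
\]
Let $(e,e')$ be one of $(1,2)$, $(-1,2)$, $(1,0)$. For $I\ne\varnothing$ with complement $I'$, the group $H^{|I|}(K(e,e')(-D_I))$ is dual to $H^{|I'|+1}(\cO(-e,-e')(-D_{I'}))$. The latter vanishes by Lemma \ref{lem:van}. Hence every section of $\omega_C(e,e')\subset\cO_C(p_0+e,q_0+e')$ is the restriction of a form in $H^0(\cI_\Lambda^\mu(p_0+e,q_0+e'))$.

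We may even take this form in $\cI_\Pi^\mu$. Indeed, the restrictions of the $\lambda_j$ to $\Pi$ span the same space as the $u_iy_0^2$. So each $u_iy_0^2$ agrees on $C$ with an element of $H^0(\cI_\Pi\otimes L)$. A monomial of our bidegree which lies in $\cI_\Lambda^\mu$ but not in $\cI_\Pi^\mu$ is divisible by some $u_iy_0^2$. Replacing this factor keeps us in $\cI_\Lambda^\mu$ and raises the order of vanishing along $\Pi$. After finitely many steps we arrive in $\cI_\Pi^\mu$.

The ideal $(y_1,\dots,y_b)^\mu$ is generated in bidegree $(0,\mu)$. Since $p_0-1\ge0$ and $q_0-1\ge\mu$, part (3) follows.
\end{proof}

The next proposition will imply that no extension of $X$ can leave the cone over $W$. Let $N_W$ be the normal bundle of $W$ in its embedding by $L$.

\begin{proposition}\label{prop:normal}
The natural map $V^*\to H^0(X,N_W\otimes L^{-1})$ is bijective, and $H^0(X,N_W\otimes L^{-j})=0$ for $j\ge2$.
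\end{proposition}

\begin{proof}
We first prove both statements with $C$ in place of $X$.

Let $\cP$ be the bundle of first order principal parts of $L$ on $W$. It sits in exact sequences
\begin{equation}\label{eq:pp}
0\to\cP^*\to V^*\otimes\cO_W\to N_W\otimes L^{-1}\to0,\qquad 0\to\Omega_W\otimes L\to\cP\to L\to0.
\end{equation}
By Serre duality, $V^*\to H^0(C,N_W\otimes L^{-1})$ is surjective if
\[
\Phi:V\otimes H^0(\omega_C)\to H^0(\cP\otimes\omega_C)
\]
is surjective. By the first map in Corollary \ref{cor:coh}(3), it suffices to show that the image of $\Phi$ contains $H^0(\Omega_W\otimes L\otimes\omega_C)$.

Write $\Omega_W=\Omega'\oplus\Omega''$ according to the two factors. On a projective space $\PP^N$ we have the Koszul sequence
\[
0\to\Omega^2(2)\to\textstyle\bigwedge^2H^0(\cO(1))\otimes\cO\to\Omega^1(2)\to0.
\]
The dual of $\Omega^2(2)$ is $\Omega^{N-2}(N-1)$, a subbundle of a sum of copies of $\cO(1)$. Pull the sequence back from the first factor and tensor it with $\omega_C(-1,2)$. The dual of $H^1$ of the left hand term embeds in a sum of copies of $H^0(\cO_C(2,-2))=0$. By the second map in Corollary \ref{cor:coh}(3), the space $H^0(\Omega'\otimes L\otimes\omega_C)$ is therefore spanned by the sections
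\[
(x'\,dx-x\,dx')\,m\,\zeta=\Phi(xm\otimes x'\zeta-x'm\otimes x\zeta),
\]
where $x,x'\in H^0(\cO_W(1,0))$, $m\in H^0(\cO_W(0,2))$ and $\zeta\in H^0(\omega_C(-1,0))$.

For $\Omega''$ we pull back from the second factor and tensor with $\omega_C(1,0)$. We then use $H^0(\cO_C(-1,1))=0$ and the third map in Corollary \ref{cor:coh}(3). The same formula applies, now with $x,x'\in H^0(\cO_W(0,1))$, $m\in H^0(\cO_W(1,1))$ and $\zeta\in H^0(\omega_C(0,-1))$. So $\Phi$ is surjective.

By Corollary \ref{cor:coh}(2), neither projection of $W$ is constant on $C$. In particular $\deg C\ge3$, and $C$ has two points $x\otimes y^2$ and $x'\otimes y'^2$ with $[x]\ne[x']$ and $[y]\ne[y']$. The tangent space to $\wh W$ at $x\otimes y^2$ is
\begin{equation}\label{eq:tang}
\CC^{\ell+a+1}\otimes y^2+x\otimes y\,\CC^{b+1}.
\end{equation}
Expanding in a basis of $\CC^{b+1}$ containing $y$ and $y'$, we see that the tangent spaces at our two points meet in zero. Thus an element of $V^*$ whose section of $N_W\otimes L^{-1}$ vanishes at both points is zero. This gives injectivity.

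Next let $\sigma\in H^0(C,N_W\otimes L^{-2})$. Choose $h\in V$ vanishing at the two points but not on $C$. Then $h\sigma$ comes from $V^*$ and vanishes at both points, so $\sigma=0$. The vanishing for $j>2$ follows by multiplying with linear forms.

Finally we pass from $C$ to $X$ one hyperplane section at a time. At each step $H^0(N_W\otimes L^{-j})$ vanishes for $j\gg0$, and hence for all $j\ge2$ by descending induction with the restriction sequence. Restriction is then injective for $j=1$, which completes the proof.
\end{proof}

\section{Classification of the extensions of residual sections}

\subsection{The extension algebra}

We keep Set-up \ref{setup}. On the open set $\{y_0\ne0\}$ of $\wh W$ we have coordinates
\[
\tilde z_i=z_iy_0^2,\qquad \tilde u_i=u_iy_0^2,\qquad \eta_j=y_j/y_0.
\]
In these coordinates $\wh\Lambda=\{\tilde u=0,\ \eta=0\}$, and the divisor of $F_i$ has equation
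\begin{equation}\label{eq:localF}
f_i(\tilde u)+\textstyle\sum_j\eta_jg_{ij}(\tilde z,\tilde u)=0.
\end{equation}
Let $U\cong\CC^a$ be the subspace $\{\tilde z=0\}$ of the linear span of $\wh\Pi$. We regard $\Spec R$ as the subscheme $\{f_i(\tilde u)=0\}$ of $U$. The map $\lambda=(\lambda_1,\dots,\lambda_c):V^*\to\CC^c$ is injective on $U$.

\begin{theorem}\label{thm:main}
The extension algebra of $X$ is $R$. Consequently $\alpha(X)=a$, we have $H^0(N_{X/\PP^M}(-j))=0$ for $j\ge2$, and the $k$-extensions of $X$ correspond bijectively to the $(k-1)$-planes in $Z$.
\end{theorem}

\begin{proof}
The consequences follow from \eqref{eq:tangent} and Lemma \ref{lem:geom}. A graded homomorphism $R\to B$ is an element $v\in U\otimes B_1$ with $f_1(v)=\dots=f_s(v)=0$. We must identify $\EE_X(B)$ with the set of such $v$.

\smallskip
\noindent\emph{Step 1: every $B$-extension lies in the cone over $W$ in a unique way.}
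Let $\cA$ be a $B$-extension. The kernel of $\cA_1\to A_1$ is $B_1$. So the lifts $V\to\cA_1$ of $V\to A_1$ form a torsor under $V^*\otimes B_1$, and each of them makes $\cA$ a quotient of $\Sym V\otimes B$.

Suppose that the homogeneous ideal $I_W$ maps into $B_{\ge j}\cA$. This always holds for $j=1$. The induced map $I_W\to A\otimes B_j$ is an element of $H^0(X,N_W\otimes L^{-j})\otimes B_j$. For $j=1$, changing the lift by an element of $V^*\otimes B_1$ adds the corresponding section. By Proposition \ref{prop:normal}, exactly one lift sends $I_W$ into $B_{\ge2}\cA$, and this lift sends $I_W$ to zero.

Thus $\EE_X(B)$ is the set of graded quotients of $(\Sym V/I_W)\otimes B$ which are $B$-free and reduce to $A$. The part of degree $d$ of such a quotient involves only $B_{\le d}$. So this set is the inverse limit of the corresponding sets for the rings $B/B_{>m}$, and the same is true of $\Hom_{\rm gr}(R,B)$. We may therefore assume that $B$ is Artinian. By Lemma \ref{lem:punctured}, $\EE_X(B)$ is then the set of invariant flat deformations $\cX\subset\wh W\times\Spec B$ of $\wh X$.

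\smallskip
\noindent\emph{Step 2: construction of $B$-extensions.}
Let $v\in U\otimes B_1$ be arbitrary. Consider the translate
\[
\wh\Lambda_v=\wh\Lambda+v=\{\tilde u=v,\ \eta=0\}\subset\wh W\times\Spec B.
\]
It is closed, invariant and smooth over $B$. Blow it up, and let $E_v$ be the exceptional divisor. The functions $\lambda_j-\lambda_j(v)$ vanish on $\wh\Lambda_v$. Pull back their divisors, subtract $E_v$ from each, and let $\cT_v$ be the intersection.

On the special fibre this is the transversal intersection $\wh T$. So $\cT_v$ is smooth over $B$. It embeds as a closed subscheme of $\wh W\times\Spec B$, because its special fibre does. Away from $\wh\Lambda$ it is defined by $\lambda=\lambda(v)$. The subscheme $\cT_v\cap\wh\Lambda_v$ is the restriction of $E_v$, so it is locally defined on $\cT_v$ by one equation.

The function \eqref{eq:localF} restricts to the constant $f_i(v)$ on $\wh\Lambda_v$. Suppose that all $f_i(v)$ vanish. Then we may also subtract $E_v$ from the pull-back of the divisor of each $F_i$. Intersecting the resulting divisors with $\cT_v$ gives an invariant subscheme $\cX_v$, smooth over $B$, with special fibre $\wh X$.

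The map $v\mapsto\cX_v$ is natural in $B$. It is injective, since $\lambda$ takes the constant value $\lambda(v)$ on $\cX_v$. It remains to prove that it is surjective. Let $\cX\in\EE_X(B)$.

\smallskip
\noindent\emph{Step 3: the forms $F_i$ vanish on $\cX$.}
The restriction of $F_i$ to $\cX$ is an invariant section of the pull-back of $\cO_W(d_i,1)$, and it vanishes modulo $B_+$. If it vanishes modulo $B_{\ge j}$, then its class modulo $B_{\ge j+1}$ lies in $H^0(\cO_X(d_i,1)\otimes L^{-j})\otimes B_j$. This space is zero by Corollary \ref{cor:coh}(2).

\smallskip
\noindent\emph{Step 4: $\cX$ lies in some $\cT_v$.}
The $\lambda_j$ vanish on $X$, so on $\cX$ the map $\lambda$ is a constant $\gamma\in\CC^c\otimes B_1$. Let $z\in\wh X\cap\wh\Lambda$, and let $\mathbb T_z\subset V^*$ be the tangent space to $\wh W$ at $z$. As $\cX$ is smooth over $B$, the point $z$ lifts to a point $z+w$ of $\cX$ over $B/B_{\ge2}$, with $w\in\mathbb T_z\otimes B_1$. Evaluating $\lambda$ there gives $\gamma=\lambda(w)\in\lambda(\mathbb T_z)\otimes B_1$.

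\begin{claim}\label{claim}
If $z,z'\in\wh X\cap\wh\Lambda$ are not proportional, then $\lambda(\mathbb T_z)\cap\lambda(\mathbb T_{z'})=\lambda(U)$.
\end{claim}

We prove the claim below. Two such points exist by Lemma \ref{lem:smooth}. Hence $\gamma=\lambda(v)$ for some $v\in U\otimes B_1$, and $\cX\subset\cT_v$ away from $\wh\Lambda$. The sheaf $\cO_\cX$ is filtered by copies of $\cO_{\wh X}$, and $\wh X$ is integral and not contained in $\wh\Lambda$. So $\cO_\cX$ has no nonzero local sections supported on $\wh\Lambda$. It follows that $\cX\subset\cT_v$ everywhere.

\smallskip
\noindent\emph{Step 5: $f_i(v)=0$ and $\cX=\cX_v$.}
Since $\cX\subset\cT_v$, the scheme $\cX\cap\wh\Lambda_v$ is locally defined on $\cX$ by one equation. This equation is a nonzerodivisor on $\wh X$. So $\cX\cap\wh\Lambda_v$ is flat over $B$. It is nonempty, and hence faithfully flat. By Step 3 and \eqref{eq:localF}, the constant $f_i(v)$ vanishes on it. Therefore $f_i(v)=0$ in $B$.

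Thus $\cX_v$ is defined. By Steps 3 and 4 it contains $\cX$ away from $\wh\Lambda$, and so everywhere, as before. Both schemes are flat over $B$ with the same special fibre, so they are equal.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
By \eqref{eq:tang}, we have
\[
\mathbb T_z=\langle\wh\Lambda\rangle\oplus U\oplus(z\otimes\CC^b).
\]
The last summand lies in the subspace $\CC^{\ell+1}\otimes\CC^b$ of $V^*$ with coordinates $z_iy_0y_j$, $j\ge1$. The map
\[
\beta:\CC^{\ell+1}\otimes\CC^b\to\CC^c/\lambda(U)
\]
induced by $\lambda$ is a general linear map. Because $[z]\in T$, the map $\lambda$ is not injective on $U\oplus(z\otimes\CC^b)$. So $\beta(z\otimes\eta)=0$ for some $\eta\ne0$. Likewise $\beta(z'\otimes\eta')=0$ for some $\eta'\ne0$.

If the claim fails, then $\beta(z\otimes\theta)=\beta(z'\otimes\theta')\ne0$ for some $\theta,\theta'$. Hence $\ker\beta$ contains the three dimensional space
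\[
\langle\, z\otimes\eta,\ z'\otimes\eta',\ z\otimes\theta-z'\otimes\theta'\,\rangle.
\]
Such spaces depend on at most $2(\ell+b-1)+(2b-3)=2\ell+4b-5$ parameters. Each of them imposes $3(c-a)=3(\ell+b-n-s)$ independent conditions on $\beta$. By \eqref{eq:numerics} the second number is larger than the first. So the kernel of a general $\beta$ contains no such space.
\end{proof}

\subsection{Smooth extensions}

\begin{theorem}\label{thm:smooth}
Fix finitely many linear spaces contained in $Z$. For general choices in Set-up \ref{setup}, the corresponding extensions of $X$ are smooth, and the smooth $1$-extensions form a dense open subset of $Z$.
\end{theorem}

\begin{proof}
For the first statement it is enough to treat one linear space, given by a subspace $U'\subset U$ of dimension $k$. Let $\Lambda'\subset\Pi$ be the span of $\Lambda$ and $U'$. The $f_i$ vanish on $U'$, so the $F_i$ vanish on $\Lambda'$. The linear combinations of the $\lambda_j$ which vanish on $U'$ form a general subspace of dimension $c-k$ in $H^0(\cI_{\Lambda'}\otimes L)$.

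Blow up $\Lambda'$ and define $Y$ as in Set-up \ref{setup}, using these $c-k$ linear forms and the same $F_i$. The first two paragraphs of the proof of Lemma \ref{lem:smooth} apply with $(\ell,a,\kappa,c)$ replaced by $(\ell+k,a-k,\kappa-k,c-k)$, because the codimension \eqref{eq:corank} exceeds $\ell+k$. So $Y$ is smooth of pure dimension $n+k$ and embeds in $W$. The preimage of $\Lambda$ in this blow-up has codimension $k+1$. Our general divisors meet it properly, so $\dim(Y\cap\Lambda)\le n-1$.

The scheme $Y\cap\{\lambda=0\}$ is cut out on $Y$ by $k$ linear forms. Since $\Lambda'\cap\{\lambda=0\}=\Lambda$, it agrees with $X$ away from $\Lambda$. By the dimension bound, it has no component in $\Lambda$. It is therefore a generically reduced local complete intersection, and so it equals $X$. Every component of $Y$ meets this linear section, which is connected. Hence $Y$ is a smooth variety.

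By Lemma \ref{lem:geom}(1), $Y$ is a $k$-extension of $X$. It lies in $W$, and $\lambda$ maps $\wh Y$ onto $\lambda(U')$. By the proof of Theorem \ref{thm:main}, it is the extension corresponding to $U'$.

For the second statement, pull back the universal $R$-extension along $(v,t)\mapsto tv$. This gives a flat projective family over $\Spec R$ whose fibre at $v\ne0$ is the extension corresponding to $[v]$. Smoothness of the fibre is an open condition. We get a dense open subset by including a point of each irreducible component of $Z$ among the given linear spaces.
\end{proof}

Theorem \ref{intro:main} follows from Corollary \ref{cor:coh}(1) and Theorems \ref{thm:main} and \ref{thm:smooth}.

\subsection{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary \ref{intro:cor}]
For (1), take $J=(u_{k+1},\dots,u_a)^2$. For (2), take $a=1$ and $J=(u_1^m)$. Then $Z$ is empty, while $u_1\mapsto t$ defines a nontrivial thickening of multiplicity $m$. For (3), take $Z$ to be $e$ reduced points.

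For (4), take for $Z$ Selmer's cubic $3u_1^3+4u_2^3+5u_3^3=0$. It has points over every completion of $\mathbb Q$ but not over $\mathbb Q$. The general choices in Set-up \ref{setup} can be made over $\mathbb Q$. The correspondence of Theorem \ref{thm:main} between vectors $v$ and ideals of $(\Sym V/I_W)[t]$ then commutes with $\operatorname{Aut}(\CC)$, and so does the unique lift of Step 1. Hence, for any subfield $K\subset\CC$, the variety $X$ has an extension defined over $K$ if and only if $Z(K)\ne\varnothing$. Every completion of $\mathbb Q$ embeds in $\CC$ as a field, so (4) follows.
\end{proof}

\section{Extendability of complete intersections in rational normal scrolls}

In this section we prove Theorem \ref{intro:scroll}. The notation of Set-up \ref{setup} is no longer in force. We let $W=\PP^1\times\PP^m$, with coordinates $y_0,y_1$ and $x=(x_0,\dots,x_m)$. We embed $W$ as a rational normal scroll by $L=\cO(2,1)$, and put $V=H^0(L)$.

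\begin{theorem}\label{thm:scroll}
Let $X\subset W$ be a smooth complete intersection of $c$ divisors
\[
y_0f_i(x)+y_1g_i(x)=0,\qquad 1\le i\le c,
\]
where the $f_i$ and $g_i$ are quadratic forms. Assume that $c\ge1$, $3c\le2m$ and $\dim X\ge3$.
\begin{enumerate}
\item $X$ is nondegenerate and arithmetically Cohen--Macaulay, and its ideal is generated by quadrics. If $3c=2m$, it is arithmetically Gorenstein.
\item The extension algebra of $X$ is $\CC[x]/(f_1,g_1,\dots,f_c,g_c)$. In particular $\alpha(X)=m+1$ and $H^0(N_{X/\PP^M}(-2))=0$, and $X$ is extendable if and only if it contains a curve $\PP^1\times\{v\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The Koszul resolution of $\cO_X\otimes L^k$ on $W$ consists of sums of the bundles $\cO(2k-j,k-2j)$ with $0\le j\le c$. If $k-2j\ge0$, then $2k-j\ge0$. If $2k-j\ge0$, then $k-2j\ge-3c/2\ge-m$. So these bundles have no intermediate cohomology. Hence $X$ is nondegenerate and arithmetically Cohen--Macaulay. Its ideal is generated by the quadrics containing $W$ and by the products of the given equations with cubic forms in $y_0,y_1$. If $3c=2m$, then $\omega_X=\cO_X(c-2,2c-m-1)=L^{c/2-1}$.

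(2) We have $m\ge c+2$. For $q\le1$ and $j\ge1$, the bundle $\cO(p-j,q-2j)$ has cohomology only in degrees at least $m$. The Koszul resolution therefore gives
\begin{equation}\label{eq:lef}
H^i(\cO_X(p,q))=H^i(\cO_W(p,q))\qquad\text{for } i\le1,\ q\le1.
\end{equation}
Let $\cP$ be the bundle of first order principal parts of $L$ on $W$. There is an Euler sequence
\[
0\to\cO_W\to\cO(1,0)^{\oplus2}\oplus\cO(0,1)^{\oplus(m+1)}\to\cP^*\otimes L\to0.
\]
By Kodaira vanishing, $H^2(X,L^{-j})=0$ for $j\ge1$. Together with \eqref{eq:lef}, this gives $h^1(X,\cP^*)\le m+1$ and $H^1(X,\cP^*\otimes L^{1-j})=0$ for $j\ge2$. The first sequence in \eqref{eq:pp} now shows that
\begin{equation}\label{eq:scrollN}
h^0(X,N_W\otimes L^{-1})\le\dim V+m+1,\qquad H^0(X,N_W\otimes L^{-j})=0\quad\text{for } j\ge2.
\end{equation}

Use the row vectors $\xi=y_0^2x$, $\eta=y_0y_1x$, $\zeta=y_1^2x$ as coordinates on $V^*$. For an Artinian base ring $B$ and $v\in\CC^{m+1}\otimes B_1$, define $\mathcal W_v\subset(V^*\setminus0)\times\Spec B$ by
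\[
\operatorname{rank}\begin{pmatrix}\xi&\eta+v\\ \eta&\zeta\end{pmatrix}\le1.
\]
This is a smooth deformation of $\wh W$. It is covered by two charts, with coordinates $(\tau,\xi)$ and $(\tau^{-1},\zeta)$. Here $\tau$ is the ratio of the second row to the first, and
\[
\eta=\tau\xi,\qquad \zeta=\tau^2\xi+\tau v.
\]

To first order, these deformations and the translations define a map
\[
V^*\oplus\CC^{m+1}\to H^0(X,N_W\otimes L^{-1}).
\]
It is injective. Indeed, the first order variation of a minor is a linear form, and $X$ is nondegenerate. For an element of the kernel, the minors $\xi_i\eta_j-\xi_j\eta_i$ show that $\xi$ and $\eta$ are not translated. The minors $\xi_i\zeta_i-\eta_i(\eta_i+v_i)$ then show that $\zeta$ is not translated and that $v=0$. By \eqref{eq:scrollN} the map is bijective.

We now argue as in Step 1 of the proof of Theorem \ref{thm:main}. For every $B$-extension there are a unique lift $V\to\cA_1$ and a unique $v$ such that $\cX\subset\mathcal W_v$ modulo $B_{\ge2}$. The vanishing in \eqref{eq:scrollN} then gives $\cX\subset\mathcal W_v$. As before, the uniqueness allows us to treat only Artinian $B$.

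Fix $i$ and drop it from the notation. Write $f(\cdot,\cdot)$ and $g(\cdot,\cdot)$ for the symmetric bilinear forms with $f(x,x)=f(x)$ and $g(x,x)=g(x)$. On the two charts consider the functions of degree two
\[
G=f(\xi)+\tau g(\xi)+2g(\xi,v),\qquad G'=\tau^{-1}f(\zeta)+g(\zeta)-2f(\zeta,v).
\]
Substituting $\zeta=\tau^2\xi+\tau v$ gives
\begin{equation}\label{eq:glue}
G'-\tau^3G=-\tau f(v)+\tau^2g(v).
\end{equation}
If all $f_i(v)$ and $g_i(v)$ vanish, each pair $(G,G')$ defines a Cartier divisor on $\mathcal W_v$. The intersection of these $c$ divisors is a $B$-extension $\cX_v$.

Conversely, let $\cX\subset\mathcal W_v$ be a $B$-extension. On $\cX$ the functions $G$ and $G'$ vanish modulo $B_+$. By \eqref{eq:glue}, modulo $B_{\ge2}$ they glue to an element of $H^0(\cO_X(-1,1))\otimes B_1$. This is zero by \eqref{eq:lef}.

Modulo $B_{\ge3}$ they are then functions on the open sets $\{y_0\ne0\}$ and $\{y_1\ne0\}$ of $X$, with values in $B_2$. By \eqref{eq:lef} with $q=0$, they are polynomials in $\tau$ and in $\tau^{-1}$ respectively. So the left hand side of \eqref{eq:glue} has no terms in $\tau$ or $\tau^2$. Comparing coefficients gives $f(v)=g(v)=0$, and $G=G'=0$ modulo $B_{\ge3}$.

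At each further order $j\ge3$, the pair $(G,G')$ lies in $H^0(\cO_X(-3,0)\otimes L^{2-j})\otimes B_j=0$. Thus $\cX\subset\cX_v$, and equality holds by flatness.
\end{proof}

\begin{corollary}\label{cor:scroll}
Every projective scheme $Z$ is the moduli space of extensions of a variety as in Theorem \ref{thm:scroll} with $3c=2m$.
\end{corollary}

\begin{proof}
After a Veronese embedding, $Z\subset\PP^a$ is cut out as a scheme by some number $q$ of quadrics. Take a multiple $m$ of $3$ with $m/3>\max(2a,q,1)$, and put $c=2m/3$. Embed $\PP^a$ linearly in $\PP^m$, and choose general $f_i,g_i\in H^0(\cI_{Z/\PP^m}(2))$. The sheaf $\cI_{Z/\PP^m}(2)$ is globally generated.

By Bertini's theorem, $X$ is smooth of dimension $m/3+1\ge3$ away from $\PP^1\times Z$. At a given point of $\PP^1\times Z$, the differentials $y_0\,df_i+y_1\,dg_i$ are $c$ general vectors in a space of dimension at least $m-a$. Their linear dependence is a condition of codimension at least
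\[
m-a-c+1>a+1\ge\dim(\PP^1\times Z).
\]
So $X$ is smooth everywhere.

Since $2c>m$, the $f_i$ and $g_i$ have no common zero outside $Z$. At a given point of $Z$, the ideal $\cI_{Z/\PP^m}$ needs at most $m-a+q$ generators. The failure of our $2c$ quadrics to generate it there is a condition of codimension at least
\[
2c-(m-a+q)+1>a\ge\dim Z.
\]
So the $f_i$ and $g_i$ cut out $Z$ as a scheme, and Theorem \ref{thm:scroll} applies.
\end{proof}

\end{document}
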